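# Exact GLR Change Detection at Constant Cost per Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online detection of a change from a known density to a parametric density with unknown parameter. The classical solution, the generalized likelihood ratio (GLR) test, maximizes over every past change time, and its cost has motivated many window-limited and adaptive substitutes. We show that the GLR test itself, with no window and no lower bound on the size of the change, can be run at constant expected amortized cost per sample. Our algorithm returns the exact GLR alarm time on every input. For exponential families, the cost bound is independent of the threshold and the elapsed time, holds before and after the change, and is polynomial in the dimension. Earlier exact methods keep order $(\log t)^K$ candidates in dimension $K$. We extend the result to smooth non-exponential families, on average over a unit interval of thresholds, and to a normal mean that is unknown on both sides of the change. On worst-case inputs, we prove that exactness requires linear memory and, under the Orthogonal Vectors hypothesis, nearly quadratic time.

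## I. Introduction

Sequential change detection asks for an alarm soon after the distribution of a data stream changes, subject to a lower bound $\gamma$ on the average run length (ARL) to a false alarm. When both distributions are known, the CUSUM test [1] is exactly optimal [3] and takes constant time per sample.

When the post-change density has an unknown parameter, the standard test is the GLR [2], [4]. It maximizes the likelihood ratio over the parameter and over all past change times, so a direct implementation needs $t$ maximizations at time $t$. The usual remedy is to change the test. Lai [5] limits the search to a window of length of order $\log\gamma$. Xie, Moustakides and Xie [6] insert a sliding-window estimate into the CUSUM recursion. Their Window-Limited CUSUM is cheaper, but its delay bound has an excess of order $\sqrt{\log\gamma}$, and its analysis keeps the post-change family away from the pre-change density. Behind this line of work is one question: can we have the performance of the GLR at the cost of CUSUM?

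We answer it by computing the GLR stopping time itself, with an algorithm that we call the Lazy GLR. Our contributions are as follows.

1. For exponential families of any dimension, with any parameter set, the expected amortized cost per sample is bounded uniformly in the threshold, the time and the changepoint (Theorem 1). For a $K$-dimensional normal mean it is $O(K^3)$ arithmetic operations. Before the change it is $O(K)$, as for a single CUSUM, once the threshold exceeds a constant multiple of $K$ (Corollary 1).
2. For smooth families with no finite-dimensional sufficient statistic, the cost per pre-change sample is constant on average over a unit interval of thresholds (Theorem 2).
3. The cost remains constant for a normal mean that is also unknown before the change (Theorem 3).
4. Linear memory and an assumption on the data are unavoidable, the latter under a standard complexity hypothesis (Theorem 4).

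Since the stopping time is unchanged, every known result on the ARL and delay of the GLR applies to it.

The main tool is a fact about random walks. A candidate change time triggers an alarm when a partial sum leaves a convex set, and only candidates near the boundary need attention. Whatever the convex set and the drift, a walk spends little time near the boundary before it crosses (Lemma 2).

Section II reviews related work and Section III sets up the problem. Section IV presents the algorithm, and Section V analyzes it. Section VI treats the two extensions and Section VII the lower bounds. The longer proofs are in the Appendix.

## II. Related Work

Lorden [2] proved first-order optimality of a GLR rule in one-parameter exponential families. Siegmund and Venkatraman [4] analyzed the unrestricted rule for a normal mean. Cheaper substitutes restrict the change times [5], [14], discretize the parameter [13], or estimate it recursively [6], [7], [8]. For example, Halme, Poor and Koivunen [8] mix several windows and reduce the excess delay of [6] to $O((\log\log\gamma)^2)$.

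The closest work computes the GLR exactly by convex-hull pruning. For a scalar normal mean, FOCuS [9] has expected cost $O(\log t)$ per sample. Ward et al. [10] cover one-parameter exponential families and add a threshold check whose cost is empirically constant. Pishchagina et al. [11] treat $K$-parameter exponential families. Their hull has asymptotically $2(\log t)^K/K!$ vertices in expectation. They report that the exact method is impractical for $K>5$, and give an approximation for that range. See [12] for a recent implementation. We know of no earlier exact algorithm with a proved constant cost, with a cost polynomial in $K$ and independent of $t$, or for general smooth families.

Our data structure combines familiar devices. Enclosing a curve in a hierarchy of chords with radii follows strip trees [15]. Rechecking a certificate only after enough movement follows neighbor lists [16] and kinetic data structures [17]. Adaptive refinement near the maximum of a Brownian path is analyzed in [18]. The time lower bound uses the standard reduction from Orthogonal Vectors [19] to furthest pairs.

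## III. Preliminaries

### A. Problem Setup

Independent observations $\xi_1,\xi_2,\ldots$ have a known density $f_\infty$ up to an unknown time $\tau\ge0$. Afterwards they have density $f_0(\cdot,\theta)$, with $\theta\in\Theta\subseteq\mathbb R^K$ unknown. We write $\mathsf E_\tau^\theta$ for the expectation, and $\mathsf E_\infty$ when there is no change. Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line.

### B. The GLR Test

Let $\ell_\theta=\log\{f_0(\cdot,\theta)/f_\infty\}$. For a threshold $b>0$, the GLR stopping time is

$$
T=\inf\Big\{t\ge1:\max_{0\le k<t}G(k,t)>b\Big\},\qquad G(k,t)=\sup_{\theta\in\Theta}\sum_{i=k+1}^t\ell_\theta(\xi_i). \tag{1}
$$

Its ARL is $\mathsf E_\infty T$. Pre-change data only add candidates $k$, so Lorden's worst-case delay equals $\mathsf E_0^\theta T$.

Until Section VI we assume that

$$
\ell_\theta(\xi)=\langle a(\theta),\phi(\xi)\rangle-D(\theta),\qquad \phi(\xi)\in\mathbb R^d,\quad \mathsf E_\infty\phi=0.
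$$

Jensen's inequality gives $D\ge0$. This form covers exponential families with arbitrary $\Theta$, including curved and sparse ones. It also covers the Laplace-to-normal example of [6]. With $x_t=\phi(\xi_t)$ and $S_t=x_1+\cdots+x_t$, we have $G(k,t)=g(S_t-S_k,t-k)$, where

$$
g(z,w)=\sup_\theta\{\langle a(\theta),z\rangle-wD(\theta)-J(\theta)\} \tag{2}
$$

and $J=0$. The function $g$ is jointly convex and is nonincreasing in $w$.

Sections IV and V apply to every $g$ of the form (2) with $D,J\ge0$. This includes the mixture CUSUM with prior $\pi$, by the variational formula $\log\int e^F d\pi=\sup_\rho\{\int F\,d\rho-\mathrm{KL}(\rho\|\pi)\}$.

**Definition 1 (Ball test).** Let $\beta\ge1$. A ball test with input $(z,w,r)$ either passes or fails. It passes only if $g(z',w)\le b$ whenever $\|z'-z\|\le r$. It fails only if $g(z',w)>b$ for some $z'$ with $\|z'-z\|\le\beta r$.

A ball test with $\beta=\sqrt d$ is always available. Evaluate $g$ at the $2d$ points $z\pm r\sqrt d\,e_i$, whose convex hull contains the ball. If $g$ is a nondecreasing function of $\|z\|$, one evaluation gives $\beta=1$. For a change from $\mathcal N(0,I_K)$ to an arbitrary mean, the test is $\|z\|+r\le\sqrt{2bw}$.

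One unit of *work* is a ball test, an evaluation of $g$ or $\phi$, or an elementary operation on scalars or on vectors in $\mathbb R^d$. None of these depends on the length of a segment. Let $W$ be the total work up to time $T$, and $W_n$ the work up to time $\min(T,n)$.

## IV. Proposed Method: The Lazy GLR

A *block of level* $j\ge0$ is a set of candidates $A=\{k:k_0\le k<k_1\}$, where $k_0$ is a multiple of $4^j$ and $k_1=k_0+4^j$. We call $k_0$ and $k_1$ its *ends*. At time $t$, the block has *started* if $k_0\le t$ and is *complete* if $k_1\le t$. A block of level $j\ge1$ has four children of level $j-1$.

Let $\bar S_A(k)$ be the affine function that agrees with $S_k$ at both ends of $A$. Define the radius $R(A)=0$ at level 0, and

$$
R(A)=\max_{A'\text{ child of }A}R(A')+\max_{i=1,2,3}\big\|S_{k_0+i4^{j-1}}-\bar S_A(k_0+i4^{j-1})\big\|
$$

at level $j\ge1$. On a child $A'$, the norm of the affine function $\bar S_{A'}-\bar S_A$ is largest at an end. By induction,

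$$
\|S_k-\bar S_A(k)\|\le R(A),\qquad k_0\le k\le k_1. \tag{3}
$$

Fix $h>0$, and put $r_j=2^jh$ and $V_t=\|x_1\|+\cdots+\|x_t\|$. Level $j\ge1$ is *due* at time $t$ if $4^j$ divides $t$ or $\lfloor V_t/r_j\rfloor>\lfloor V_{t-1}/r_j\rfloor$. If level $j+1$ is due, so is level $j$.

A complete block $A$ of level $j$ *passes* at time $t$ if the ball test with input $(S_t-S_k,\,t-k,\,R(A)+r_j)$ passes for both ends $k$. The algorithm keeps a list $\mathcal L_j$ of level-$j$ blocks for each $j\ge1$. While $t<4^j$, this list implicitly consists of the first block alone.

**Algorithm (Lazy GLR).** At each time $t=1,2,\ldots$:

1. Compute $S_t$, $V_t$ and the radii of the blocks with $k_1=t$.
2. Visit the due levels $j$ with $4^j\le t$, from highest to lowest. Rebuild $\mathcal L_j$ by taking the started children of the blocks in $\mathcal L_{j+1}$ and discarding those that are complete and pass.
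3. Evaluate $g(S_t-S_k,t-k)$ for every $k<t$ in a block of $\mathcal L_1$. Stop if some value exceeds $b$.

**Lemma 1 (Exactness).** *For every input and every $t$, each $k<t$ that is not evaluated in Step 3 satisfies $g(S_t-S_k,t-k)\le b$. Hence the algorithm stops at $T$ and finds the maximizing change time there.*

*Proof.* Let $j\ge1$ be the highest level at which the block $A$ containing $k$ is not in $\mathcal L_j$. Let $s\le t$ be the last time $\mathcal L_j$ was rebuilt. No level $j$ or higher was due in $(s,t]$. Hence the parent of $A$ was in $\mathcal L_{j+1}$ at time $s$, the block $A$ had started by then, and $V_t-V_s<r_j$. So $A$ was examined at time $s$, was complete, and passed.

Write $k=(1-\eta)k_0+\eta k_1$ and $e=(S_t-S_s)-(S_k-\bar S_A(k))$. By (3), $\|e\|\le r_j+R(A)$. Monotonicity in $w$ and convexity give

$$
g(S_t-S_k,t-k)\le(1-\eta)\,g(S_s-S_{k_0}+e,\,s-k_0)+\eta\,g(S_s-S_{k_1}+e,\,s-k_1)\le b.\qquad\blacksquare
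$$

### A. Assumptions

For the cost analysis, every law that generates the features $x$ must satisfy two conditions.

- **A1.** Both $\mathsf E\|x\|^4$ and $\mathsf E\|x-\mathsf Ex\|^4$ are at most $\kappa^4$.
- **A2.** For each direction $u=a(\theta)/\|a(\theta)\|$ with $a(\theta)\ne0$, the variance $\sigma_u^2$ of $\langle u,x\rangle$ is at least $\sigma^2>0$, and $\mathsf E\langle u,x-\mathsf Ex\rangle^4\le\lambda\sigma_u^4$.

Given A1, condition A2 holds with $\lambda=\kappa^4/\sigma^4$ whenever the covariance matrix is nonsingular. The laws need not belong to the model, and $f_\infty$ need not be separated from the post-change family.

## V. Theoretical Analysis

We first bound the time that a walk spends near a convex boundary. Of A1, only the centered moment is used, so the bound does not depend on the drift.

**Lemma 2 (Time near a convex boundary).** *Let $x_1,x_2,\ldots$ be i.i.d. with $\mathsf E\|x-\mathsf Ex\|^4\le\kappa^4$. Let $\Delta$ be the infimum of countably many functions*

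$$
\psi(z,i)=p+qi-\langle u,z\rangle,
$$

*where $p\ge0$, $q\in\mathbb R$, and $u$ is a unit vector satisfying the bounds in A2. Let $N=\inf\{i:\Delta(S_i,i)<0\}$, $m=4^j$, $\beta\ge1$ and $y\ge0$. The expected number of level-$j$ blocks $A$ with*

$$
k_0<N\quad\text{and}\quad\min_{k\in\{k_0,k_1\}}\Delta(S_k,k)<\beta R(A)+y
$$

*is at most*

$$
\Psi(y)=C\,\frac{\kappa^2}{\sigma^2}\Big(\lambda+\frac{\beta^2\kappa^2+y^2/m}{\sigma^2}\Big).
$$

*Proof.* Put $\mu=\mathsf Ex$, $Z_i=S_i-i\mu$ and $\delta_\psi=q-\langle u,\mu\rangle$. Then $\psi(S_i,i)=p+i\delta_\psi-\langle u,Z_i\rangle$. Expanding the fourth power gives $\mathsf E\|Z_i\|^4\le3i^2\kappa^4$.

For $\rho\ge0$, call a multiple $i$ of $m$ *$\rho$-close* if $\psi(S_i,i)+e\delta_\psi<\rho$ for some $\psi$ and some $e\in\{0,m\}$. Let $\Phi(\rho)$ be the expected number of $\rho$-close indices $i<N$. We claim that

$$
\Phi(\rho)\le C\,\frac{\kappa^2}{\sigma^2}\Big(\lambda+\frac{\rho^2}{m\sigma^2}\Big). \tag{4}
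$$

Let $M$ be the least multiple of $m$ that is at least $\max(\lambda,256\rho^2/\sigma^2)$. Put $\varepsilon=\sigma/(16\sqrt M)$, so that $\rho\le\varepsilon M$. We split the close indices according to the drift of a witnessing $\psi$.

*Case $\delta_\psi>\varepsilon$.* Since $p\ge0$, closeness forces $\|Z_i\|>\varepsilon i-\rho$. For $i\ge2M$ this has probability at most $48\kappa^4/(\varepsilon^4i^2)$. Put $i_0=\kappa^2/\varepsilon^2=256M\kappa^2/\sigma^2$. Bound the probability by 1 for $i\le i_0$ and sum the tail over multiples of $m$. The expected count is at most $Ci_0/m$.

*Case $\delta_\psi\le\varepsilon$.* Let $Y=\langle u,Z_{i+M}-Z_i\rangle$. Then

$$
\psi(S_{i+M},i+M)<\rho+\varepsilon M-Y\le\sigma\sqrt M/8-Y.
$$

Given the past, $Y$ is centered with variance $s^2\ge M\sigma^2$. Also $\mathsf EY^4\le4s^4$, because $M\ge\lambda$. Hölder's inequality gives $\mathsf E|Y|\ge s/2$, so $\mathsf EY^+\ge s/4$. Since $\mathsf EY^+\le s/8+s\,\mathsf P(Y>s/8)^{1/2}$, we obtain $\mathsf P(Y>s/8)\ge1/64$.

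Thus each such index is followed by an exit within $M$ steps with conditional probability at least $1/64$. Select such indices before $N$ successively, each the first that is at least $M$ later than the previous one. In expectation at most 64 are selected, and each accounts for at most $M/m$ indices. Together the two cases prove (4).

Now suppose that a block $A$ is counted in the lemma. We have

$$
\psi(S_{k_0},k_0)+m\delta_\psi=\psi(S_{k_1},k_1)+\langle u,Z_{k_1}-Z_{k_0}\rangle.
$$

Hence $k_0$ is $(y+\zeta_A)$-close, where $\zeta_A=\beta R(A)+\|Z_{k_1}-Z_{k_0}\|$. The variable $\zeta_A$ is independent of the walk up to $k_0$ and has the same law for every block. So the expected count is at most $\mathsf E\,\Phi(y+\zeta)$, where $\zeta$ has that law.

Finally, radii are unchanged when $\mu$ is subtracted from the increments. Their $L^4$ norms $\varrho_j$ at level $j$ therefore satisfy $\varrho_j\le4^{1/4}\varrho_{j-1}+C\kappa2^j$. Since $4^{1/4}<2$,

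$$
\big(\mathsf ER(A)^4\big)^{1/4}\le C\kappa\sqrt m. \tag{5}
$$

So $\mathsf E\zeta^2\le C\beta^2\kappa^2m$, and (4) completes the proof. $\blacksquare$

Define

$$
\Gamma=\Big(1+\frac\kappa h\Big)\frac{\kappa^2}{\sigma^2}\Big(\lambda+\frac{\beta^2(\kappa+h)^2}{\sigma^2}\Big).
$$

This quantity does not involve the threshold.

**Theorem 1 (Expected work).** *Assume A1 and A2, and let $b>0$.*

*(i) If the observations are independent and form at most $Q$ consecutive stretches, each identically distributed, then $\mathsf EW_n\le C\Gamma Qn$ for all $n$.*

*(ii) In the model of Section III, for every changepoint $\tau$,*

$$
\mathsf E_\infty W\le C\Gamma\,\mathsf E_\infty T,\qquad
\mathsf E_\tau^\theta W\le C\Gamma\big(\min\{\tau,\mathsf E_\infty T\}+\mathsf E_0^\theta T\big).
$$

*Proof.* The idea is to apply Lemma 2 to the data read backwards from the current time. It shows that each list has expected length bounded independently of its level. Level $j$ is due about once in $2^j$ steps, so the costs of the levels form a geometric series. The details are in Appendix A. $\blacksquare$

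**Corollary 1 (Normal mean shift).** *Let $f_\infty=\mathcal N(0,I_K)$, $f_0(\cdot,\theta)=\mathcal N(\theta,I_K)$, $\Theta=\mathbb R^K$ and $h=\sqrt K$. Each unit of work takes $O(K)$ arithmetic operations.*

*(i) If $\|\theta\|^2\le K$, Theorem 1 holds with $\Gamma\le CK^2$ for every threshold. For larger shifts, $\Gamma$ is polynomial in $K$ and $\|\theta\|$.*

*(ii) There is an absolute constant $C_0$ such that $\mathsf E_\infty W_n\le Cn$ whenever $b\ge C_0K$ and $n\le e^{2b}$.*

*Proof.* For (i), take $\sigma=\beta=1$, $\lambda=3$ and $\kappa^2=C(K+\|\theta\|^2)$. Part (ii) is proved in Appendix B. $\blacksquare$

The horizon in (ii) exceeds the ARL, which is at most $1/\mathsf P_\infty(\|x_1\|^2>2b)$.

**Remark 1 (Comparison).** In the accounting of [6], the window-limited GLR costs order $(\log\gamma)^2$ per sample. The Window-Limited CUSUM costs order $\sqrt{\log\gamma}$, or a constant if its estimate is a sliding sum. Theorem 1 gives constant cost for the GLR with no window. Our bound is expected and amortized, and the algorithm stores all partial sums. It decides exactly whether the statistic exceeds $b$, but unlike the hull methods it does not report the value at every step.

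## VI. Two Extensions

### A. General Smooth Families

We now drop the finite-feature form and assume the following.

- **A3.** $\Theta$ is compact. On a neighborhood of $\Theta$, the map $\theta\mapsto\ell_\theta(\xi)$ is twelve times continuously differentiable. It and its derivatives up to order twelve are bounded there by a function $H(\xi)$ with finite moments of all orders, before and after the change.
- **A4.** $-\mathsf E_\infty\ell_\theta\ge c_0\|\theta\|^2$ on $\Theta$ for some $c_0>0$. If $0\in\Theta$, then $\ell_0\equiv0$ and the score $\nabla\ell_0$ has a nonsingular covariance matrix under $f_\infty$.

Condition A4 covers a family separated from $f_\infty$, after a translation that puts $0$ outside $\Theta$. It also covers an identifiable regular family that contains $f_\infty$. Cauchy and Student location-scale families on compact parameter sets are examples.

Fix a small $\eta>0$. Partition $\Theta$ into finitely many cells, each within distance $\eta$ of a center $\theta_c\in\Theta$. If $0\in\Theta$, the *central cell* is $\Theta\cap\{\|\theta\|\le\eta\}$, with center $0$. Otherwise take $\eta<\operatorname{dist}(0,\Theta)$.

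Let $P_\theta$ be the Taylor polynomial of degree 11 of $\ell_\theta$ at the center of the cell containing $\theta$. After multiplying $H$ by a constant,

$$
\ell_\theta^\pm=P_\theta\pm\|\theta-\theta_c\|^{12}H\qquad\text{satisfy}\qquad\ell_\theta^-\le\ell_\theta\le\ell_\theta^+.
$$

Both bounds are affine in a finite feature vector, which consists of $H$ and the Taylor coefficients, centered under $f_\infty$. They define functions $g^\pm$ as in (2), with $g^-\le G\le g^+$ on every segment.

Run the Lazy GLR with $g^+$, and modify Step 3 as follows. When a candidate has $g^+>b$, stop if $g^->b$. Otherwise compute $G$ from the stored observations and stop if $G>b$. By Lemma 1, this algorithm stops exactly at $T$. As in [6], we charge $w$ units for maximizing a likelihood over $w$ observations.

**Theorem 2 (Smooth families).** *Assume A3 and A4, and take $\eta$ small enough. Let $b$ be uniform on $[b_0,b_0+1]$, independent of the data, with $b_0\ge1$. Then, for every $\theta\in\Theta\setminus\{0\}$,*

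$$
\mathsf E_\infty W_n\le C'n,\qquad \mathsf E_\tau^\theta W\le C'(\tau+b_0^4).
$$

*The constant $C'$ may depend on the family, the cells, $h$ and $\theta$, but not on $n$, $\tau$ or $b_0$.*

The proof is in Appendix C. The output is exact for every threshold, and only the cost bound is averaged. We do not claim that $C'$ is polynomial in $K$.

### B. Unknown Pre-Change Mean

Let $x_t=\xi_t$ be normal with covariance $I_K$, and suppose that neither mean is known. For $0\le k\le t$ put

$$
\Delta(k,t)=\sqrt{2bk(t-k)/t}-\big\|S_k-(k/t)S_t\big\|.
$$

The GLR test stops at the first $t$ for which $\Delta(k,t)<0$ for some $k$.

Run the Lazy GLR with $h=\sqrt K$ and three changes. Let $V_t=\sum_{i=2}^t\|x_i-S_{i-1}/(i-1)\|$. Let a complete block pass if $\Delta(k,t)\ge R(A)+r_j$ at both ends. In Step 3, stop if some $\Delta(k,t)<0$.

**Theorem 3 (Both means unknown).** *This algorithm stops at the GLR alarm time on every input. Suppose that the mean is constant on each of at most $Q$ stretches, with all values in some ball of radius $\sqrt K$. Then $\mathsf EW_n\le CQK^3n$ for all $b$ and $n$.*

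The proof is in Appendix D.

## VII. Limits on Worst-Case Inputs

The Orthogonal Vectors problem asks whether two lists of $n$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one vector from each list. The Orthogonal Vectors hypothesis states that no algorithm solves it in time $n^{2-\epsilon}d^{O(1)}$ for any $\epsilon>0$. It follows from the Strong Exponential Time Hypothesis [19].

**Theorem 4 (Lower bounds).** *Consider the GLR test of Corollary 1 on arbitrary inputs.*

*(i) Under the Orthogonal Vectors hypothesis, no algorithm decides whether $T\le n$ in time $n^{2-\epsilon}K^{O(1)}$ for any $\epsilon>0$.*

*(ii) For some $K=O(\log n)$, every deterministic one-pass algorithm that decides whether $T\le n$ needs $\Omega(n)$ bits of memory.*

*Proof.* By scaling, take $b=1/2$. An alarm occurs exactly when some pair $k<t$ has positive *excess* $\|S_t-S_k\|^2-(t-k)$. We construct a path indexed by the integers $|s|<2n$. Its $4n-2$ increments are the data.

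Start in the plane. For $n\le i<2n$, put $P_{-i}=-\sqrt i\,e_1$ and $P_i=\sqrt i\,e_2$. We call these two parts the *arms*. Interpolate linearly on $[-n,n]$. A pair with one point on each arm has excess 0. Every other pair has excess at most $-1/2$:

- On one arm, $(\sqrt i-\sqrt{i'})^2\le|i-i'|/4$.
- Within $[-n,n]$, a pair at lag $0<w<2n$ has excess $-w(2n-w)/(2n)$.
- For a fixed point on an arm, the excess to $P_s$ is a quadratic in $s\in[-n,n]$ with leading coefficient $1/(2n)$, nonpositive at $s=\pm n$. For $|s|<n$ it is therefore at most $-(n^2-s^2)/(2n)$.

Let $p_i,q_i\in\{0,1\}^d$, for $0\le i<n$, be given. Put $\alpha^2=1/(40d)$ and $\delta=(2d-1)\alpha^2<1/20$. On the left arm replace $\sqrt i$ by $\sqrt{i-\delta}$. All distances are at most $2\sqrt n$ and change by at most $\delta/\sqrt n$, so each excess changes by at most $5\delta<1/4$.

Append $3d$ coordinates. They equal $\alpha(p_i,\mathbf 1-p_i,0)$ at index $-n-i$, equal $\alpha(q_i,0,\mathbf 1-q_i)$ at index $n+i$, and vanish elsewhere. This adds at most $2d\alpha^2=1/20$ to any excess.

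The pair $(-n-i,\,n+i')$ now has excess $\alpha^2(1-2\langle p_i,q_{i'}\rangle)$. All other pairs have excess at most $-1/5$. So an alarm occurs exactly when an orthogonal pair exists. Every excess has absolute value at least $\alpha^2$, so rounding to $O(\log nd)$ bits preserves this. Part (i) follows, with $K=3d+2$.

For (ii), let $u_i$ be the $\lceil\log_2n\rceil$-digit binary expansion of $i$, followed by its complement. Given a set $E\subseteq\{0,\ldots,n-1\}$ and an index $i^*$, take $p_i=u_i$ for $i\in E$ and $p_i=\mathbf 1$ otherwise. Take every $q_i$ equal to $\mathbf 1-u_{i^*}$. An alarm occurs exactly when $i^*\in E$. The first half of the data depends only on $E$ and causes no alarm. The second half depends only on $i^*$. Hence the $2^n$ sets $E$ must lead to distinct memory states at the midpoint. $\blacksquare$

## VIII. Conclusion

Neither a window nor a plug-in estimate is needed to bring the amortized cost of the GLR test down to a constant per sample. The exact test achieves this in exponential families of any dimension and, on average over thresholds, in general smooth families.

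Our results are theoretical. We have not optimized the constants and report no timing experiments. It remains open to treat an unknown pre-change parameter beyond the normal mean, to remove the threshold average from Theorem 2, and to find the best exponent of $K$.

## Appendix

### A. Proof of Theorem 1

*Step 1: distance to the boundary.* The set $\{g>b\}$ is a union of open half-spaces, hence of countably many of them. Parameters with $a(\theta)=0$ contribute nothing. Taking the infimum over this countable family, let

$$
\Delta(z,w)=\inf_\theta\frac{b+J(\theta)+wD(\theta)-\langle a(\theta),z\rangle}{\|a(\theta)\|}.
$$

Then $\Delta<0$ exactly when $g>b$. Each function in the infimum is 1-Lipschitz in $z$ and nondecreasing in $w$. A failed ball test with input $(z,w,r)$ implies $\Delta(z,w)<\beta r$.

*Step 2: charging work to lists.* Between two consecutive rebuilds of $\mathcal L_j$, level $j-1$ is rebuilt at most five times: once immediately, at most three times at multiples of $4^{j-1}$, and at most once because of $V_t$. Likewise, each $\mathcal L_1$ is used in Step 3 at most four times. Each use costs $O(|\mathcal L_j|)$. The radii and the implicit lists cost $O(T)$ in total. So does the final time step, which examines each started block at most once. Hence $W$ is at most $C$ times the sum of $T$ and the lengths of all lists built before $T$.

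*Step 3: epochs.* Fix $j\ge1$ and $m=4^j$. Split the times $s\ge m$ into *epochs* $[s_0,s_0+2^j)$, with $s_0$ a multiple of $2^j$. For one epoch let $v=V_{s_0+2^j-1}-V_{s_0}$. This variable is independent of the data up to $s_0$, and its $L^4$ norm is at most $2^j\kappa$.

Level $j$ is due at most $2+v/r_j$ times in the epoch. No level-$j$ block becomes complete in the epoch after $s_0$. If a complete block $A$ fails to pass during the epoch, Step 1 shows that one of its ends $k$ satisfies

$$
\Delta(S_{s_0}-S_k,\,s_0-k)<\beta R(A)+\beta r_j+v. \tag{6}
$$

Let $X$ be the number of level-$j$ blocks that are complete at $s_0$ and satisfy (6) at an end. Only one started block is incomplete. Therefore

$$
W\le CT+C\sum_{j\ge1}\sum_{s_0}\mathbf 1\{T>s_0\}\,(2+v/r_j)(1+X). \tag{7}
$$

For $W_n$, the same bound holds with $Cn$ in place of $CT$ and with $s_0\le n$.

*Step 4: one epoch.* Partition $(0,s_0]$ into deterministic intervals $I_1,I_2,\ldots$, on each of which the data are i.i.d. Let $\pi_i$ be the probability that the test, run on $I_i$ alone, does not stop. The event $\{T>s_0\}$ implies all of these independent events. Put

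$$
\omega(s_0)=\sum_i\prod_{i'\ne i}\pi_{i'}.
$$

Fix $I_i=(e,e']$, and consider the blocks whose ends lie in $[e,e']$. If there are any, let $k^*$ be the largest multiple of $m$ not exceeding $e'$. Condition on all observations outside $(e,k^*]$. This fixes $v$, the events for the other intervals, and the point $(S_{s_0}-S_{k^*},\,s_0-k^*)$.

If $\Delta<0$ at this point, then $T\le s_0$. Otherwise, read the observations backwards from $k^*$ and extend them by independent copies. Translate $\Delta$ so that this point is the origin. The affine functions then have $p\ge0$, as Lemma 2 requires. Radii are invariant under time reversal, and on $\{T>s_0\}$ the walk does not exit within $I_i$. So these blocks contribute at most $\Psi(\beta r_j+v)$ to the conditional expectation of $X\mathbf 1\{T>s_0\}$. They contribute nothing unless the events for all other intervals occur.

The incomplete block and the blocks that straddle two intervals number at most the number of intervals. Consequently,

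$$
\mathsf E\big[\mathbf 1\{T>s_0\}(2+v/r_j)(1+X)\big]\le C\omega(s_0)\,\mathsf E\big[(2+v/r_j)\Psi(\beta r_j+v)\big]\le C\Gamma\omega(s_0). \tag{8}
$$

*Step 5: summation.* For (i), use the given stretches, so that $\omega\le Q$. Level $j$ has at most $n2^{-j}$ epochs. Summing (8) over epochs and levels proves (i).

For (ii), assume that the right-hand side is finite. Cut the pre-change times into pieces of length $n_\infty=\lceil2\mathsf E_\infty T\rceil$, and the post-change times into pieces of length $n_0=\lceil2\mathsf E_0^\theta T\rceil$. By Markov's inequality, each full piece has $\pi_i\le1/2$. The interval $(0,s]$ consists of $F(s)$ full pieces and at most two others. Hence both $\omega(s)$ and $\mathsf P(T>s)$ are at most

$$
\bar\omega(s)=(F(s)+2)\,2^{1-F(s)},
$$

which is nonincreasing in $s$. The sum of $\bar\omega(s_0)$ over the epochs of level $j$ is therefore at most $2^{-j}\sum_{s\ge0}\bar\omega(s)$. So (7) and (8) give

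$$
\mathsf EW\le C\Gamma\sum_{s\ge0}\bar\omega(s)\le C\Gamma\big(\min\{4\tau,12n_\infty\}+12n_0\big).
$$

The last term is absent when there is no change. $\blacksquare$

### B. Proof of Corollary 1(ii)

Here $\Delta(z,w)=\sqrt{2bw}-\|z\|$. By (7), it suffices to bound the expected contribution of each epoch by an absolute constant.

Number the complete blocks $A_0,A_1,\ldots$ backwards from $s_0$. Both ends of $A_i$ have lag at least $im$. Let $B$ be the event that some $A_i$ with $i\ge1$ satisfies (6). Given $v$, the first such index is a stopping time for the backward walk. Applying Lemma 2 from the older end of that block gives

$$
\mathsf E\big[X\mathbf 1\{T>s_0\}\mid v\big]\le2+\mathsf P(B\mid v)\,\Psi(r_j+v). \tag{9}
$$

Since $\sqrt2-1-1/4>1/8$, the event $B$ implies one of the following:

- $r_j+v>\sqrt{bm}/4$;
- $\|S_{s_0}-S_{s_0-w}\|>\sqrt{bw}$ for some $w\le s_0$;
- $R(A_i)>\sqrt{bim}/8$ for some $i\ge1$.

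An $L$-Lipschitz function of a standard normal vector exceeds its mean by $s$ with probability at most $e^{-s^2/(2L^2)}$ [20]. Both $v$ and $R(A_i)$ are $C\sqrt m$-Lipschitz, with means at most $C\sqrt{Km}$ by Step 3 and (5). The maximum of $\|S_{s_0}-S_{s_0-w}\|$ over $w\le2^l$ is $2^{l/2}$-Lipschitz. By Doob's inequality its mean is at most $2\sqrt{K2^l}$.

There are at most $Cb$ dyadic ranges of $w$, because $s_0\le e^{2b}$. For $b\ge C_0K$, a union bound therefore gives $\mathsf P(B)\le Cbe^{-cb}$. By (9) and the Cauchy–Schwarz inequality, the epoch contributes at most $C+CK^2\mathsf P(B)^{1/2}\le C$. $\blacksquare$

### C. Proof of Theorem 2

In this proof, constants may depend on the family, the cells, $h$ and the true parameter.

*Step 1: the two bounds.* Write $\ell_\theta^\pm=\langle a^\pm(\theta),\phi\rangle-D^\pm(\theta)$, omitting the vanishing constant coefficient at the center $0$. We have $\|\theta-\theta_c\|\le\min(\eta,\|\theta\|)$. For small $\eta$, A4 therefore gives $D^-\ge D^+\ge c_0\|\theta\|^2/2$. Also $\|a^\pm(\theta)\|\le C\|\theta\|$ on $\Theta$, and $\|a^-(\theta)\|\ge\|\theta\|$ on the central cell.

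For a segment of length $w$ with feature sum $z$, let $\Lambda_\theta^\pm=\langle a^\pm(\theta),z\rangle-wD^\pm(\theta)$. Then, for $\rho\ge0$,

$$
\Lambda_\theta^+-\Lambda_\theta^-\le C\|\theta\|^{12}(w+\|z\|), \tag{10}
$$

$$
\Lambda_\theta^++\rho\|a^+(\theta)\|>0\quad\Longrightarrow\quad\|\theta\|\le C(\|z\|+\rho)/w. \tag{11}
$$

Call the segment *typical* if $\|z\|\le w^{2/3}$. Before the change, the 18th moment of $\|z\|$ is $O(w^9)$. So a segment is atypical with probability at most $Cw^{-3}$.

*Step 2: exact maximizations before the change.* We compute $G$ only if $g^-\le b<g^+$. On a typical segment with $g^+>0$, relations (10) and (11) with $\rho=0$ give $g^+-g^-\le Cw^{-3}$. Since $b$ has density at most 1, a segment of length $w$ needs an exact maximization with probability at most $Cw^{-3}$. The expected cost per time step is at most $\sum_w w\cdot Cw^{-3}\le C$.

*Step 3: lists before the change.* Fix $b$, a level $j$, a time $s_0\le\tau$ and a number $v\ge0$. Let $X$ count the complete blocks that satisfy (6) for $g^+$. We show that

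$$
\mathsf E\big[X\mathbf 1\{T>s_0\}\big]\le C(1+v^2/m). \tag{12}
$$

For a block $A$, let $\rho$ be the right-hand side of (6). Fix a large $w_0$ and a small $\alpha\in(0,1)$. Call $A$ *exceptional* if, for one of its ends $k$, the segment $(k,s_0]$ is atypical, or has length $w<w_0$, or has $\rho>\alpha w$. Numbering the blocks backwards from zero, block $i$ has $w\ge im$. By Step 1 and (5), the expected number of exceptional blocks is at most

$$
C+C\,\mathsf E\rho/(\alpha m)\le C(1+v/m).
$$

For any other counted block, some $\theta$ satisfies $\Lambda_\theta^++\rho\|a^+(\theta)\|>b$ at an end. By (11), $\|\theta\|\le C(w^{-1/3}+\rho/w)$. Choosing $w_0$ and $\alpha$ suitably makes this smaller than any prescribed $\eta'\in(0,\eta)$. This is impossible if $0\notin\Theta$.

If $0\in\Theta$, then $\theta$ lies in the central cell, and (10) gives

$$
\Lambda_\theta^+-\Lambda_\theta^-\le C\|\theta\|^4w\le C\|\theta\|(1+\rho^3/w^2)\le C\|\theta\|(1+\rho).
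$$

Hence $(b-\Lambda_\theta^-)/\|a^-(\theta)\|<C(1+\rho)$.

Now $\ell_\theta^-=\langle\theta,\nabla\ell_0\rangle+O(\|\theta\|^2H)$. For small $\eta'$, A4 shows that the directions of $a^-(\theta)$ with $0<\|\theta\|\le\eta'$ satisfy A2. On $\{T>s_0\}$ we have $g^-\le b$ for every candidate. Applying Lemma 2 backwards from $s_0$ to this lower family proves (12).

Inserting (12) into (7), and adding Step 2, bounds the expected work for the first $n\le\tau$ samples by $Cn$.

*Step 4: after the change.* Let $N$ be the number of post-change samples needed for their log-likelihood ratio at the true $\theta$ to exceed $b_0+1$. Then $T\le\tau+N$. Put $U=N+V_{\tau+N}-V_\tau$, which is independent of $b$ and of the pre-change data. The log-likelihood ratio has positive drift, and all increments have finite moments of every order. The moment bounds for first-passage times and stopped sums [21] therefore give $\mathsf EU^4\le Cb_0^4$.

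Condition on the post-change data. A list built in $(\tau,T)$ contains at most $N+1$ blocks that were not complete at $\tau$. Its other blocks satisfy (6) with $s_0=\tau$ and $v=U$. By (12), its expected length is at most $CU^2$. At most $CN\log(2+\tau+N)$ such lists are built. Their expected cost is at most

$$
CU^3\log(2+\tau+U)\le C(\tau+U^4).
$$

It remains to count exact maximizations at the at most $N$ post-change times. Segments with $w\le(2U)^{3/2}$ cost at most $CU^3$ per time step. A longer segment starts at some $k<\tau$ and has $\|z\|\le\|S_\tau-S_k\|+w^{2/3}/2$. It is atypical with probability at most $Cw^{-3}$, so Step 2 applies and these segments cost at most $C$ per time step. Summing and taking expectations gives $\mathsf E_\tau^\theta W\le C(\tau+b_0^4)$. $\blacksquare$

### D. Proof of Theorem 3

From time $i-1$ to time $i$, the vector $S_k-(k/i)S_i$ changes by $-(k/i)\{x_i-S_{i-1}/(i-1)\}$. The square-root term in $\Delta$ is nondecreasing in time. Hence

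$$
\Delta(k,t)\ge\Delta(k,s)-(V_t-V_s),\qquad k\le s\le t. \tag{13}
$$

For fixed $s$ and $S_s$, the function

$$
(y,k)\mapsto\sqrt{2bk(s-k)/s}-\|y-(k/s)S_s\| \tag{14}
$$

is concave and is 1-Lipschitz in $y$. By (3), a block that passes at time $s$ has $\Delta(k,s)\ge r_j$ for all its candidates. With (13), the proof of Lemma 1 now gives exactness.

Also by (13), inequality (7) holds with $X$ counting the blocks that have an end with $\Delta(k,s_0)<R(A)+r_j+v$. Here $v$ is a function of $S_{s_0}$ and the later observations, and its $L^4$ norm is at most $C2^j\sqrt K$. For $0\le k\le s_0$, the function (14) with $s=s_0$ is an infimum of countably many affine functions with unit coefficient vectors in $y$. However, it depends on $S_{s_0}$, so we must condition before applying Lemma 2.

Consider a stretch with $n'$ observations in $(0,s_0]$. If $n'<8Km$, it contains fewer than $8K$ blocks. Otherwise, group its blocks into at most $8K$ consecutive runs, each with $n_1\le n'/(4K)$ observations. On one side of a given run, the stretch has $n_2\ge n'/4$ adjacent observations.

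Condition on the sum of these $n_1+n_2$ observations and on all other observations. This fixes $S_{s_0}$, $v$, and the partial sum at the end of the run away from the $n_2$ observations. Let $\mu$ be the average of the $n_1+n_2$ observations.

Relative to i.i.d. $\mathcal N(\mu,I_K)$ samples, the conditional density of the run is a ratio of two normal densities. The numerator is at most $(2\pi n_2)^{-K/2}$, and the denominator equals $(2\pi(n_1+n_2))^{-K/2}$. So the ratio is at most

$$
(1+n_1/n_2)^{K/2}\le(1+1/K)^{K/2}\le\sqrt e.
$$

Read the run from its fixed end. If $\Delta<0$ there, an alarm has already occurred. Otherwise Lemma 2 applies under the i.i.d. law, whatever $\mu$ is, with $\sigma=\beta=1$, $\lambda=3$ and $\kappa^4=3K^2$. The run therefore contributes at most $CK\{K+(r_j+v)^2/m\}$ to the conditional expectation of $X\mathbf 1\{T>s_0\}$.

There are at most $8KQ$ runs, and at most $Q$ blocks straddle two stretches. So each epoch contributes at most $CQK^3$ to the expectation of (7). Level $j$ has at most $n2^{-j}$ epochs, and summing over $j$ completes the proof. $\blacksquare$
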